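# A short proof of the Sort–Partition–Randomize theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Nasser, Calmon and Issa proved that every extreme point of the joint range of two distributions under $\varepsilon$-locally differentially private channels with $\ell$ outputs has a simple form. One sorts the inputs by likelihood ratio, cuts them into intervals, and applies randomized response to the interval label. We give a self-contained proof of the full theorem in about a page. It tests the joint range against a linear functional and rounds an arbitrary private channel with one randomly shifted grid.

## 1. The theorem

Fix $\varepsilon>0$ and integers $k,\ell\ge1$, and put $\lambda=e^\varepsilon-1$. Let $p,q$ be probability vectors on $[k]=\{1,\dots,k\}$. Symbols with $p_i=q_i=0$ play no role and are deleted. Sort the others by likelihood ratio $p_i/q_i\in[0,\infty]$, breaking ties arbitrarily. Equivalently,
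$$t_1\le\dots\le t_k,\qquad\text{where } t_i=\frac{p_i}{p_i+q_i}.$$

A *channel* is a row-stochastic $k\times\ell$ matrix $Q$. We call it *private* ($\varepsilon$-locally differentially private) if $Q_{iy}\le e^\varepsilon Q_{jy}$ for all $i,j,y$. The *joint range* is the convex set
$$\mathcal R_\ell=\{(Q^\top p,\,Q^\top q): Q\text{ is a private channel}\}.$$

Let $\sigma:[k]\to[\ell]$ be a map whose nonempty fibres, called *blocks*, are intervals. Let $T$ be its image. The associated *sort–partition–randomize (SPR) channel* applies randomized response on $T$ to $\sigma(i)$:
$$R^\sigma_{iy}=\frac{\mathbf 1\{y\in T\}+\lambda\,\mathbf 1\{y=\sigma(i)\}}{|T|+\lambda}.$$
It is private and has $|T|\le\min(k,\ell)$ blocks. If $|T|=1$, it is a *constant channel*, which always outputs the same symbol. These channels are exactly the SPR mechanisms of [1], with outputs relabelled and zero columns added.

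**Theorem 1** ([1, Theorem 3.1]). *The set $\mathcal R_\ell$ is the convex hull of the pairs induced by SPR channels. In particular, every extreme point of $\mathcal R_\ell$ is induced by an SPR channel with at most $\min(k,\ell)$ blocks.*

## 2. Previous work and what is new

**Previous results.** Without privacy, the extremality of likelihood-ratio quantizers goes back to Tsitsiklis [2]. With privacy, Kairouz, Oh and Viswanath [3] showed that $f$-divergences are maximized by *staircase* channels, in which each column takes values in a set $\{\theta,e^\varepsilon\theta\}$. Pensia, Asadi, Jog and Loh [4] showed that every extreme point of $\mathcal R_\ell$ comes from a likelihood-ratio quantizer with at most $2\ell^2$ levels, followed by an extreme private channel.

For a different problem, regression with label privacy, B. Ghazi et al. [5, Theorem 5] proved that "randomized response on bins" is optimal. They assume a continuous loss that increases as either argument moves away from the other, and they analyse the vertices of a linear program.

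Theorem 1 is due to E. Ghazi, Nasser, Calmon and Issa [1], and theirs is the only proof I know. It uses three propositions and six lemmas (Section 4 and Appendices A–C of [1]). After merging ties, it proceeds as follows.

1. Refine the channel into a staircase channel on a larger output alphabet.
2. Show that a non-contiguous column forces a "zigzag" or a "3-cycle".
3. Exclude each configuration by its own perturbation, and check that the perturbations survive merging the outputs back.
4. Decompose the resulting weighted family of intervals into partitions.
5. Show that merging outputs of an SPR channel creates no new extreme point.

**What is new.** The contribution is the proof in Section 3. It needs no staircase refinement, forbidden configurations, perturbations or iterative decomposition. It never enlarges the output alphabet, and ties and infinite likelihood ratios need no special treatment. The only external result it uses is that a point outside a polytope can be separated from it by a hyperplane.

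The main observation is that every private channel is, after a change of variables, a feasible point of the standard linear relaxation of facility location, with the outputs as facilities. With two hypotheses, the useful outputs can be ordered so that every input has single-peaked preferences among them. The fractional point can then be rounded without loss.

**Borrowed ideas.** Reading a likelihood-ratio quantizer off an upper envelope of lines is classical; compare [2]. The random grid is Madow's systematic sampling [6]. Integrality of facility location on lines and trees is classical [7], as is proving integrality by dependent rounding [8]. The common row sum $h$ below appears, for staircase channels, as the "constant coverage" of [1]. No result of these papers is assumed.

## 3. Proof of Theorem 1

The set $\mathcal R_\ell$ is convex and contains the finitely many SPR pairs. By separation, it suffices to show that an affine function of $(u,v)$ that is $\le0$ at every SPR pair is $\le0$ on all of $\mathcal R_\ell$.

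Since $\sum_yu_y=1$, we can absorb the constant term and write the function as $\sum_y(a_yu_y+b_yv_y)$. Its value at the pair induced by $Q$ is
$$L(Q)=\sum_{i,y}Q_{iy}\,c_i(y),\qquad c_i(y)=a_yp_i+b_yq_i .$$
So **we assume $L\le0$ on SPR channels and prove $L(Q)\le0$ for every private $Q$.**

Associate with output $y$ the line $g_y(t)=a_yt+b_y(1-t)$, so that $c_i(y)=(p_i+q_i)\,g_y(t_i)$. Number the outputs in order of slope. Then
$$g_y-g_x\ \text{ is nondecreasing whenever }x<y. \tag{1}$$

### Step 1. What the assumption gives

Put $C_y=\sum_ic_i(y)$. We claim that for every nonempty $S\subseteq[\ell]$,
$$W(S):=\sum_{y\in S}C_y+\lambda\sum_i\max_{y\in S}c_i(y)\ \le\ 0. \tag{2}$$

Let $\sigma(i)$ be the largest $y\in S$ that maximizes $g_y(t_i)$. By (1), a line that is at least as high as an earlier line at $t_i$ remains so at every $t_j\ge t_i$. Hence $\sigma$ is nondecreasing, and $R^\sigma$ is an SPR channel. If $T\subseteq S$ is the image of $\sigma$, then
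$$W(S)=(|T|+\lambda)\,L(R^\sigma)+\sum_{y\in S\setminus T}C_y .$$
Each $C_y$ is the value of $L$ at a constant channel, which is also SPR. So every term on the right is $\le0$, proving (2).

### Step 2. Only lines on the upper envelope matter

Let $A$ be the set of outputs $y$ such that $g_y(\tau_y)=\max_{z\in[\ell]}g_z(\tau_y)$ for some $\tau_y\in[0,1]$.

Let $Q$ be private, with induced pair $(u,v)$. A nonzero column $y$ has $u_y+v_y>0$ and contributes $(u_y+v_y)\,g_y(t)$ to $L(Q)$, where $t=u_y/(u_y+v_y)$. In place of each such $y$, report an output whose line is highest at this $t$. This does not decrease $L$. It only moves columns and adds them together, so it preserves privacy. We may therefore assume that **$Q$ uses only outputs in $A$**.

On $A$, each $c_i$ is *single-peaked*:
$$c_i(y)\ge\min\{c_i(x),\,c_i(z)\}\qquad\text{for all }x<y<z\text{ in }A. \tag{3}$$
Indeed, $g_y$ is highest at $\tau_y$, so (1) gives $g_y\ge g_x$ on $[\tau_y,1]$ and $g_y\ge g_z$ on $[0,\tau_y]$.

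### Step 3. Rounding with a random grid

From now on $y$ ranges over $A$. Put
$$\theta_y=e^{-\varepsilon}\max_iQ_{iy},\qquad d_{iy}=\frac{Q_{iy}-\theta_y}{\lambda} .$$
Privacy gives $d_{iy}\ge0$, and by construction $\max_id_{iy}=\theta_y$. All rows of $d$ have the same sum $h=(1-\sum_y\theta_y)/\lambda$. Each $\theta_y$ is an entry of $d$, so $h\ge\theta_y$ for every $y$. In particular $h>0$. With $w_y=\theta_y/h$ and $K_{iy}=d_{iy}/h$, we obtain
$$Q_{iy}=h\,(w_y+\lambda K_{iy}),\qquad 0\le K_{iy}\le w_y\le1,\qquad \sum_yK_{iy}=1. \tag{4}$$

Lay half-open segments of lengths $w_y$ end to end on the real line, in the order of $A$. Let $U$ be uniform on $[0,1)$, and let
$$S=\{y\in A:\text{ the segment of $y$ meets }U+\mathbb Z\}.$$
By (4) the total length is at least $1$, so $S$ is never empty.

A segment of length $\alpha$ meets $U+\mathbb Z$ with probability $\min(1,\alpha)$. Hence $\Pr(y\in S)=w_y$. Moreover, if $I$ is a set of consecutive elements of $A$, its segments form a single segment, so (4) gives
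$$\Pr(S\cap I\ne\emptyset)=\min\Big(1,\sum_{y\in I}w_y\Big)\ \ge\ \sum_{y\in I}K_{iy}. \tag{5}$$

Fix $i$. By (3), for every real $r$ the set $I=\{y\in A:c_i(y)>r\}$ consists of consecutive elements of $A$. For this set, (5) reads
$$\Pr\Big(\max_{y\in S}c_i(y)>r\Big)\ \ge\sum_{y:\,c_i(y)>r}K_{iy}.$$
Thus $\max_{y\in S}c_i(y)$ stochastically dominates $c_i(Y)$, where $Y$ is drawn from row $i$ of $K$. Consequently
$$\mathbb E\max_{y\in S}c_i(y)\ \ge\ \sum_yK_{iy}\,c_i(y).$$
Combining this with (4) and $\Pr(y\in S)=w_y$, we get
$$L(Q)=h\Big(\sum_yw_yC_y+\lambda\sum_{i,y}K_{iy}\,c_i(y)\Big)\ \le\ h\,\mathbb E\,W(S). \tag{6}$$
The right side is $\le0$ by (2).

Hence $\mathcal R_\ell$ is the convex hull of the SPR pairs. An extreme point of the convex hull of a set belongs to that set, which gives the second assertion. $\qquad\blacksquare$

## 4. Consequences

The optimality statement of [1] follows at once. For convex $f$ with $f(1)=0$, let $D_f(u\|v)=\sum_yv_yf(u_y/v_y)$, omitting terms with $u_y=v_y=0$. On $\mathcal R_\ell$, privacy forces $u_y$ and $v_y$ to vanish together.

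**Corollary 2** ([1, Corollary 3.2]). *Among private channels with $\ell$ outputs, $D_f(Q^\top p\,\|\,Q^\top q)$ is maximized by an SPR channel with at most $\min(k,\ell)$ blocks. Among private channels with any finite number of outputs, it is maximized by an SPR channel with at most $k$ blocks.*

*Proof.* The function $D_f$ is jointly convex, and a convex function on the convex hull of a finite set attains its maximum on that set. So Theorem 1 gives the first claim. The value of an SPR channel depends only on its partition of $[k]$, and there are finitely many partitions. This gives the second. $\blacksquare$

This corollary is the only structural fact needed by the $O(\ell k^2)$ dynamic program of [1].

The derivation of (6) used no property of the payoffs other than (3). It therefore also proves the following statement, which does not involve a pair of distributions. It is a relative of [5, Theorem 5] that assumes no order on the inputs.

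**Proposition 3.** *Let $A$ be a nonempty finite linearly ordered set, and let $c_1,\dots,c_k:A\to\mathbb R$ be any functions satisfying (3). Define $L$ and $W$ from them as above. Then, over private channels from $[k]$ to $A$,*
$$\max_Q L(Q)=\max_{\emptyset\ne S\subseteq A}\frac{W(S)}{|S|+\lambda}.$$
*The maximum is attained by choosing a set $S$, mapping each input $i$ to a maximizer of $c_i$ in $S$, and applying randomized response on $S$.*

*Proof.* The channel described is private and has value $W(S)/(|S|+\lambda)$. Conversely, let $V$ be the largest of these ratios. For any private $Q$, inequality (6) gives
$$L(Q)\le V\,h\,\mathbb E\big(|S|+\lambda\big)=V\,h\Big(\sum_yw_y+\lambda\Big)=V.$$
The last equality comes from summing a row of $Q$ in (4). $\blacksquare$
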